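\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\ba}{\mathbb A}
\newcommand{\sco}{\mathcal O}
\newcommand{\sca}{\mathcal A}
\newcommand{\scf}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\lam}{\lambda}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Fourier Coefficients of Theta Representations]{A Short Proof of Cai's Theorems on Fourier Coefficients of Theta Representations}
\author{Claude}
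\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cai's theorems on the theta representation of an $n$-fold cover of $\GL_r$. They describe its semi-Whittaker coefficients, identify its unipotent orbit, and give unique models when $n$ divides $r$. We start from the Kazhdan--Patterson count of Whittaker functionals at places prime to $n$. The rest is Clifford theory and Fourier expansion along one row of a matrix. The argument also covers the places dividing $n$ and, for semi-Whittaker uniqueness, the Archimedean places.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and a number field $F$ in which $x^n-1$ splits, with adeles $\ba$. Kazhdan and Patterson \cite{KP} attached to each of their $n$-fold covers of $\GL_r(\ba)$ a theta representation $\Theta_r$, whose local components are called exceptional. It is generic exactly when $r\leq n$. For larger $r$ one looks for degenerate Fourier coefficients to replace the Whittaker coefficient, as Bump and Ginzburg \cite{BG} did for $n=2$. Cai \cite{Cai} found them for all $n$. The purpose of this paper is to give a simpler proof of these results.

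Let $U$ be the group of upper unitriangular matrices and let $\lam=(r_1\cdots r_t)$ be a composition of $r$. Let $\psi_\lam$ be the character of $U$ which is the Whittaker character on each diagonal block and is trivial on the other root subgroups. The $\lam$-semi-Whittaker coefficient of $\theta\in\Theta_r$ is
\[
\int\limits_{U(F)\bs U(\ba)}\theta(ug)\psi_\lam^{-1}(u)\,du .
\]

\begin{Thm}\label{thm:semi}\mbox{}
\begin{enumerate}[\normalfont(1)]
\item If some $r_j>n$, the $\lam$-semi-Whittaker coefficients of $\Theta_r$ vanish identically.
\item If every $r_j\leq n$, they do not vanish identically.
\item If $r=mn$ and $\lam=(n^m)$, the continuous $(U(\ba),\psi_\lam)$-equivariant functionals on $\Theta_r$ form a space of dimension one.
\end{enumerate}
The same three statements hold for the $(U,\psi_\lam)$-equivariant functionals on any exceptional representation over a non-Archimedean local field of characteristic zero.
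\end{Thm}

A unipotent orbit $\sco$ of $\GL_r$ is given by a partition of $r$. It determines a unipotent group $U_2(\sco)$ with a character $\psi_{U_2(\sco)}$, and hence a Fourier coefficient; see Section \ref{sec:orbits}. We write $\sco(\pi)$ for the set of maximal orbits whose coefficient does not vanish on $\pi$.

\begin{Thm}\label{thm:orbit}
Write $r=an+b$ with $0\leq b<n$.
\begin{enumerate}[\normalfont(1)]
\item Both globally and at every finite place, an orbit supports a nonzero coefficient of $\Theta_r$ if and only if its largest part is at most $n$. In particular $\sco(\Theta_r)=(n^ab)$, locally and globally.
\item If $r=mn$ and $\sco=(n^m)$, then at every finite place $v$,
\[
\dim\Hom_{U_2(\sco)(F_v)}(\Theta_{r,v},\psi_{U_2(\sco)})=1 .
\]
\end{enumerate}
\end{Thm}

These statements contain Theorems 1.1 and 1.2 of \cite{Cai}. There, local vanishing and the local part of Theorem \ref{thm:orbit} require $|n|_v=1$, and semi-Whittaker uniqueness is proved at the finite places. For $n=2$, vanishing at dyadic places is due to Flicker--Kazhdan--Savin \cite{FKS} and Kaplan \cite{Kaplan}, and the difficulty at the Archimedean places is pointed out by Takeda \cite{Takeda14}.

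Cai identifies the Jacquet modules and constant terms of $\Theta_r$ with the metaplectic tensor products of Mezo \cite{Mezo} and Takeda \cite{Takeda16}. This involves maximal abelian subgroups of the covering torus and residues of constant terms of Eisenstein series. Cai then passes to unipotent orbits by repeated root exchange, following Jiang--Liu \cite{JL}. Other proofs of the local orbit at tame places have since appeared, as parts of more general theorems. Karasiewicz--Okada--Wang \cite{KOW} reduce to wave front sets for finite groups of Lie type. Gao--Wang--Zou \cite{GWZ} use the Zelevinsky classification for covers and an extended metaplectic tensor product.

Our proof needs none of these tools. Its only input on Fourier coefficients is the Whittaker case $\lam=(r)$ at tame places (Theorem \ref{thm:KP}), which is due to Kazhdan and Patterson and is also the starting point of \cite{Cai}. There are three steps.

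First, we do not identify the Jacquet module of an exceptional representation. It is enough to know that its restriction to a \emph{single} block is a sum of exceptional representations. Switching on the Whittaker character one block at a time then gives a product formula for dimensions. The Clifford theory used here is the first step in the constructions of Kable \cite{Kable} and Mezo \cite{Mezo}.

Second, one lemma shows that global coefficients detect all local functionals, at any finite set of places. It yields global nonvanishing, global uniqueness and every statement at the bad places. The idea of controlling bad places globally is due to Kazhdan and Patterson \cite[\S II.2]{KP}; see also \cite{CaiSpeh}. Density of rational points is used in a similar way by Howe \cite{Howe}. Our version uses a vector-valued Fourier transform, which treats finite and infinite places alike.

Third, we pass from an orbit coefficient to a semi-Whittaker coefficient by filling in one row at a time. Comparisons of this kind are known from M{\oe}glin--Waldspurger \cite{MW} and Gomez--Gourevitch--Sahi \cite[Theorems A, C, F]{GGS}. We prove the one we need directly. Each row requires only the transitivity of a unipotent group on an affine space, as in the theory of derivatives \cite{BZ76,BZ77}. This replaces the root exchanges of \cite{GRS}.

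Section \ref{sec:prelim} fixes notation. Sections \ref{sec:local} and \ref{sec:global} prove Theorem \ref{thm:semi}. Section \ref{sec:orbits} defines the coefficients attached to orbits, and Sections \ref{sec:localorbit} and \ref{sec:globalorbit} prove the local and global parts of Theorem \ref{thm:orbit}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}
The field $F$ is a number field or a non-Archimedean local field of characteristic zero, and it contains the group $\mu_n$ of all $n$th roots of unity. We fix a nontrivial character $\psi$ of $F\bs\ba$ or of $F$. In the local case we identify an algebraic group with its $F$-points.

Let $G=\GL_r$, with standard Borel subgroup $B=TU$, standard basis $e_1,\dots,e_r$ and matrix units $E_{ij}$. A composition $\lam$ gives a standard parabolic subgroup $M_\lam U_\lam$. Let $\Delta_\lam$ be the set of $i<r$ such that $i$ and $i+1$ lie in the same block, and put
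\[
\psi_\lam(u)=\psi\Big(\sum_{i\in\Delta_\lam}u_{i,i+1}\Big).
\]
We use this formula on any unipotent group on which it defines a character. Changing $\psi$ amounts to conjugating by $T(F)$. We write $\mu\succ\lam$ for the lexicographic order. Equivalently, the least index at which $\Delta_\mu$ and $\Delta_\lam$ differ belongs to $\Delta_\mu$.

Locally, $J_V$ and $J_{V,\psi_\lam}$ denote coinvariants and twisted coinvariants. These exact functors are not normalized, and neither is induction. Globally, we put $[V]=V(F)\bs V(\ba)$ and
\[
\scf_{V,\lam}\phi(g)=\int_{[V]}\phi(ug)\psi_\lam^{-1}(u)\,du .
\]

\subsection{The metaplectic covers}
Let $\wt G$ be the Kazhdan--Patterson cover with twisting parameter $c$. It is given locally by the cocycle of \cite{BLS}, with section $\mathbf s$. A tilde denotes preimage in $\wt G$, and representations are smooth and genuine. We use the following standard facts from \cite[\S 0]{KP} and \cite{BLS}.

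Unipotent subgroups lift uniquely to $\wt G$, hence compatibly with conjugation. Globally $G(F)$ lifts. For a finite set $S$ of places, the preimages $\wt G_S$ of $G(F_S)$ and $\wt G^S$ of $G(\ba^S)$ commute.

Locally, the preimage of a diagonal block $\GL_k$ is the cover of $\GL_k$ with the same $c$ and the same section. If $g,g'$ lie in different blocks, the commutator of their lifts is the Hilbert symbol $(\det g,\det g')^{2c+1}$. The center of $\wt T$ is the preimage of
\[
A=\{zy^n:\ y\in T,\ z\in F^\times,\ z^{r-1+2cr}\in F^{\times n}\}.
\]
An irreducible genuine representation of $\wt T$ is determined by its central character and has dimension $[T:A]^{1/2}$.

\subsection{Expansion along a row}\label{sec:row}
For $1\leq k<r$ let $R_k$ be the group of matrices $1+\sum_{j>k}x_jE_{kj}$, viewed as row vectors $x$. Put $V_k=R_1\cdots R_k$, so that $V_0=1$ and $V_{r-1}=U$. Let $L_k\cong\GL_{r-k}$ be the lower right block. The group $R_kL_k$ normalizes $V_{k-1}$ and preserves $\psi_\lam$ on it.

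The characters of $R_k$ are $x\mapsto\psi(x\xi)$, with $\xi$ in the span $X_k$ of $e_{k+1},\dots,e_r$. The restriction of $\psi_\lam$ corresponds to $\xi=e_{k+1}$ if $k\in\Delta_\lam$, and to $\xi=0$ otherwise.

Locally, a smooth $R_k\wt L_k$-module $\sigma$ is the space of compactly supported sections of an equivariant sheaf on $X_k$ \cite[1.14]{BZ76}. The stalk $\sigma_\xi$ is the space of coinvariants for the character $\psi(x\xi)$, and $g\in\wt L_k$ carries $\sigma_\xi$ to $\sigma_{g\xi}$.

Globally, let $\phi$ be a smooth function on $G(F)\bs\wt G(\ba)$ and $\varphi=\scf_{V_{k-1},\lam}\phi$. Then $\varphi$ has a Fourier expansion $\varphi=\sum_{\xi\in X_k(F)}\varphi_\xi$ along $[R_k]$, and $\sum_\xi|\varphi_\xi|$ is locally bounded. For $x\in R_k(\ba)$ and $\gamma\in L_k(F)$,
\begin{equation}\label{eq:fourier}
\varphi_\xi(xg)=\psi(x\xi)\varphi_\xi(g),\qquad
\varphi_\xi(\gamma g)=\varphi_{\gamma^{-1}\xi}(g).
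\end{equation}

\section{Local Theory}\label{sec:local}

In this section $F$ is local.

\subsection{Exceptional representations}
Let $a_i(x)=\mathbf s(\diag(1,\dots,x^n,x^{-n},\dots,1))$, with $x^n$ in position $i$. We quote \cite[Theorem I.2.9, Lemma I.3.2, Theorem I.3.5, Corollary I.3.6]{KP} in unnormalized form.

\begin{Thm}[Kazhdan--Patterson]\label{thm:KP}
Let $\tau$ be an irreducible genuine representation of $\wt T$ on which every $a_i(x)$ acts by $|x|^{n-1}$.
\begin{enumerate}[\normalfont(1)]
\item $\Ind_{\wt B}^{\wt G}\tau$ has a unique irreducible subrepresentation $\Theta$, and $J_U(\Theta)\cong\tau$.
\item $J_{U,\psi_{(r)}}(\Theta)$ has finite dimension. If $|n|_F=1$, this dimension is zero for $r>n$, positive for $r\leq n$, and one for $r=n$.
\end{enumerate}
\end{Thm}

These representations $\Theta$ are the exceptional representations.

\begin{Lem}\label{lem:twist}
Any two exceptional representations of $\wt G$ are twists of each other by a character of the determinant.
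\end{Lem}

\begin{proof}
The central characters of the two representations $\tau$ differ by a character of $A$ that kills the images of the $a_i(x)$. These images generate $A\cap\SL_r$. Indeed, if $zy^n\in A$ has determinant one, then $z^r$ and $z^{r-1+2cr}$ are $n$th powers, and so is $z$ because the exponents are coprime. Thus the character factors through $\det A$, and we extend it to $F^\times$.
\end{proof}

For an exceptional representation $\Theta$ of the cover of $\GL_k$, the ratio
\[
\kappa_k=\dim J_{U,\psi_{(k)}}(\Theta)\big/\dim J_U(\Theta)
\]
is therefore independent of $\Theta$.

\subsection{Restriction to a block}

\begin{Lem}\label{lem:block}
Let $\Theta$ be exceptional and let $H$ be a block of $M=M_\lam$. As a representation of $\wt H$, the module $\sigma=J_{U_\lam}(\Theta)$ is a direct sum of exceptional representations.
\end{Lem}

\begin{proof}
By the geometric lemma, $\sigma$ is a subquotient of a module glued from finitely many principal series of $\wt M$. So it is admissible of finite length, and no irreducible subquotient is killed by $J_{U\cap M}$ (see \cite[\S2]{BZ77}, and \cite{BJ} for covers). As $J_{U\cap M}(\sigma)=J_U(\Theta)$ is irreducible, $\sigma$ is irreducible.

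Let $M'$ be the subgroup of the product of the other blocks in which each determinant is an $n$th power. Then $\wt M'$ commutes with $\wt H$, the subgroup $\wt H\wt M'$ is open and normal of finite index in $\wt M$, and $\wt M=\wt T\wt H\wt M'$. By Clifford theory, the restriction of $\sigma$ to $\wt H\wt M'$ is a finite direct sum of irreducible representations $\pi\otimes\pi'$, all conjugate under $\wt T$ \cite[2.9, 2.16]{BZ76}.

Since $\wt T$ normalizes $U\cap M$, none of these summands is killed by $J_{U\cap M}$. Hence $J_{U\cap H}(\pi)\otimes J_{U\cap M'}(\pi')$ is a nonzero subspace of $J_U(\Theta)$. It follows that $J_{U\cap H}(\pi)$ is nonzero and finite-dimensional, and that each $a_i(x)\in\wt H$ acts on it by $|x|^{n-1}$. Take an irreducible quotient of it. Frobenius reciprocity and Theorem \ref{thm:KP}(1) show that $\pi$ is exceptional.
\end{proof}

\subsection{Semi-Whittaker functionals}\label{sec:semi}
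For $\lam=(r_1\cdots r_t)$ put $\lam_j=(r_1\cdots r_j\,1\cdots1)$, so that $\lam_0=(1^r)$ and $\lam_t=\lam$. If $H$ is the $j$th block of $M_\lam$, write $U=U^H\rtimes U_H$. Here $U_H=U\cap H$, and $U^H$ consists of the elements whose $j$th diagonal block is the identity. On $U^H$ the characters $\psi_{\lam_{j-1}}$ and $\psi_{\lam_j}$ agree, are trivial on $U_\lam$, and are preserved by $H$. On $U_H$ the first is trivial and the second is the Whittaker character.

\begin{Prop}\label{prop:product}
If $\Theta$ is exceptional, then
\[
\dim J_{U,\psi_\lam}(\Theta)=\kappa_{r_1}\cdots\kappa_{r_t}\,\dim J_U(\Theta).
\]
\end{Prop}

\begin{proof}
The $\wt H$-module $J_{U^H,\psi_{\lam_j}}(\Theta)$ is a quotient of $J_{U_\lam}(\Theta)$, so it is a direct sum of exceptional representations. Its coinvariants under $U_H$ are $J_{U,\psi_{\lam_{j-1}}}(\Theta)$, and its Whittaker coinvariants are $J_{U,\psi_{\lam_j}}(\Theta)$. Passing from $\lam_{j-1}$ to $\lam_j$ therefore multiplies the dimension by $\kappa_{r_j}$.
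\end{proof}

\begin{Cor}\label{cor:tame}
Suppose $|n|_F=1$. Then $J_{U,\psi_\lam}(\Theta)\neq0$ if and only if every $r_j\leq n$. For $\lam=(n^m)$ this space has dimension one.
\end{Cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:KP}(2). Put $d=[F^\times:F^{\times n}]^{1/2}$. If $n\mid r$, then $r-1+2cr$ is prime to $n$, so $A$ is the group of $n$th powers in $T$ and $\dim J_U(\Theta)=d^r$. In particular $\kappa_n=d^{-n}$, and the dimension for $(n^m)$ is $d^{-mn}d^{mn}=1$.
\end{proof}

We will also need the following observation.

\begin{Lem}\label{lem:trivial}
Let $\pi$ be a smooth representation with $J_{U,\psi_\mu}(\pi)=0$ for all $\mu\succ\lam$. If $1\leq k<r$ and $k\notin\Delta_\lam$, then $R_k$ acts trivially on $J_{V_{k-1},\psi_\lam}(\pi)$.
\end{Lem}

\begin{proof}
Otherwise this module has a nonzero stalk at some $\xi\neq0$, and hence at $e_{k+1}$. For the same reason, any nonzero smooth $R_l\wt L_l$-module has a nonzero stalk at $0$ or at $e_{l+1}$. Take such stalks successively for $l=k+1,\dots,r-1$. We obtain $J_{U,\psi_\mu}(\pi)\neq0$, where $\Delta_\mu$ contains $k$ and agrees with $\Delta_\lam$ below $k$. Then $\mu\succ\lam$, a contradiction.
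\end{proof}

\section{Global Theory}\label{sec:global}

\subsection{Theta representations}
Now $F$ is a number field. We use two facts about the space $\Theta_r$ of residues of the Borel Eisenstein series \cite[\S II.1, Theorem II.2.1]{KP}. It is the restricted tensor product of local exceptional representations $\Theta_{r,v}$, and its constant term along $U$ is not identically zero.

We work with smooth vectors, so $\Theta_r$ is stable under $\wt G(\ba)$. The vectors of a fixed finite level form a smooth Fr\'echet representation of moderate growth of the Archimedean group, on which Fourier coefficients are continuous. A functional is called continuous if it is so at each level. Since the $K$-finite vectors are dense, this convention does not affect vanishing or nonvanishing.

Fix a finite place $v_0$ with $|n|_{v_0}=1$.

\subsection{Vanishing results}
For a finite place $v$ write $\Theta_r=\Theta_{r,v}\otimes\Theta_r^v$. Fixing a vector in the second factor turns a global coefficient into a local functional. Hence
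\begin{equation}\label{eq:globallocal}
\scf_{V,\lam}\not\equiv0\text{ on }\Theta_r
\quad\Longrightarrow\quad
J_{V(F_v),\psi_\lam}(\Theta_{r,v})\neq0 .
\end{equation}
With $v=v_0$, Corollary \ref{cor:tame} gives the global part of Theorem \ref{thm:semi}(1).

\subsection{A local-global lemma}
Let $S$ be a nonempty finite set of places. Let $\sca$ be a space of smooth functions on $G(F)\bs\wt G(\ba)$, stable under right translation by $\wt G_S$. If $S$ contains an Archimedean place, we take $\sca=\Theta_r$ and require functionals to be continuous.

\begin{Lem}\label{lem:localglobal}
Assume that
\begin{equation}\label{eq:star}
\scf_{V_k,\lam}=\scf_{V_{k-1},\lam}\ \text{ on }\sca
\qquad\text{whenever }1\leq k<r\text{ and }k\notin\Delta_\lam .
\end{equation}
If $\phi\in\sca$ and $\scf_{U,\lam}\phi$ vanishes on $\wt G^S$, then every $(U(F_S),\psi_\lam)$-equivariant functional $\ell$ on $\sca$ vanishes at $\phi$.
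\end{Lem}

Note that \eqref{eq:star} is an empty condition for $\lam=(r)$.

\begin{proof}
We prove the statement with $V_k$ in place of $U$, by induction on $k$. By weak approximation $G(F)\wt G^S$ is dense in $\wt G(\ba)$. So a function $\phi\in\sca$ that vanishes on $\wt G^S$ is zero, which is the case $k=0$. If $k\notin\Delta_\lam$, the inductive step is immediate from \eqref{eq:star}.

Let $k\in\Delta_\lam$ and $e=e_{k+1}$. Suppose that $\scf_{V_k,\lam}\phi$ vanishes on $\wt G^S$ and that $\ell$ is $(V_k(F_S),\psi_\lam)$-equivariant. We construct $\phi'\in\sca$ such that $\ell(\phi')=\ell(\phi)$ and $\scf_{V_{k-1},\lam}\phi'$ vanishes on $\wt G^S$. The induction hypothesis then gives $\ell(\phi)=0$.

For $\xi\in X_k$ let $\gamma_\xi$ be the identity matrix with its column $e$ replaced by $\xi$. For $\xi$ near $e$ in $X_k(F_S)$, this matrix lies in $L_k(F_S)$ and has a lift $\tilde\gamma_\xi\in\wt G_S$, smooth in $\xi$, with $\tilde\gamma_e=1$. Choose a smooth function $\eta$, compactly supported in this neighborhood, with $\eta(e)=1$. Using dual measures, put
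\[
\Phi(\xi)=\eta(\xi)\,\tilde\gamma_\xi\cdot\phi,\qquad
\widehat\Phi(x)=\int\limits_{X_k(F_S)}\Phi(\xi)\psi(-x\xi)\,d\xi,\qquad
\phi'=\int\limits_{R_k(F_S)}x\cdot\widehat\Phi(x)\,dx .
\]
At finite places these integrals are finite sums. In general $\Phi$ is smooth and compactly supported with values in one level, so $\widehat\Phi$ is a vector-valued Schwartz--Bruhat function, and the last integral converges by moderate growth. By Fourier inversion,
\begin{equation}\label{eq:inversion}
\ell'(\phi')=\ell'(\Phi(\xi))
\end{equation}
for every functional $\ell'$ that transforms under $R_k(F_S)$ by $\psi(x\xi)$. Taking $\ell'=\ell$ and $\xi=e$ gives $\ell(\phi')=\ell(\phi)$.

Next put $\varphi=\scf_{V_{k-1},\lam}\phi$ and $\varphi'=\scf_{V_{k-1},\lam}\phi'$, and let $g\in\wt G^S$ and $\xi\in X_k(F)$. Since $g$ commutes with $R_k(F_S)$, we may apply \eqref{eq:inversion} to the $\xi$th Fourier coefficient at $g$. This gives $\varphi'_\xi(g)=0$ if $\eta(\xi)=0$. Otherwise $\gamma_\xi\in L_k(F)$, and $g\tilde\gamma_\xi=\gamma_\xi g'$ for some $g'\in\wt G^S$. Then by \eqref{eq:fourier},
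\[
\varphi'_\xi(g)=\eta(\xi)\varphi_\xi(\gamma_\xi g')
=\eta(\xi)\varphi_e(g')=\eta(\xi)\,\scf_{V_k,\lam}\phi(g')=0 .
\]
All Fourier coefficients of $\varphi'$ vanish at $g$, so $\varphi'(g)=0$.
\end{proof}

The proof applies without change to the preimage of a diagonal block of $G$.

\subsection{Global nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm:semi}(2), global case]
We use the notation of Section \ref{sec:semi} and show by induction on $j$ that $\scf_{U,\lam_j}\not\equiv0$ on $\Theta_r$. For $j=0$ this is the nonvanishing of the constant term.

Let $H$ be the $j$th block. Let $\sca$ be the space of restrictions to $\wt H(\ba)$ of the functions $\scf_{U^H,\lam_j}\theta$, for $\theta\in\Theta_r$. These functions are left $H(F)$-invariant, and $\sca\neq0$ because $\scf_{U,\lam_{j-1}}\not\equiv0$. As an $\wt H(F_{v_0})$-module, $\sca$ is a quotient of $J_{U_\lam}(\Theta_{r,v_0})\otimes\Theta_r^{v_0}$. By Lemma \ref{lem:block} it is a direct sum of exceptional representations. Since $r_j\leq n$, it carries a nonzero Whittaker functional at $v_0$.

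By Lemma \ref{lem:localglobal} for $H$, with $S=\{v_0\}$, the global Whittaker coefficients of $\sca$ cannot all vanish. These coefficients are values of the functions $\scf_{U,\lam_j}\theta$.
\end{proof}

\subsection{Global uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:semi}(3), global case]
Let $\lam=(n^m)$. Every $\mu\succ\lam$ has a part larger than $n$, so Lemma \ref{lem:trivial} applies to $\Theta_{r,v_0}$. For $k\notin\Delta_\lam$ it shows that the Fourier coefficients of $\scf_{V_{k-1},\lam}\theta$ at all $\xi\neq0$ vanish. Thus \eqref{eq:star} holds for $\Theta_r$.

Let $S$ consist of the Archimedean places and the places dividing $n$, and write $\Theta_r=\Theta_S\otimes\Theta^S$. By Corollary \ref{cor:tame}, the $(U(\ba^S),\psi_\lam)$-coinvariants of $\Theta^S$ have dimension at most one. So there is a functional $\ell^S$ on $\Theta^S$ such that every equivariant functional $\ell$ on $\Theta_r$ has the form $\ell_S\otimes\ell^S$. In particular, the nonzero functional $\ell_0(\theta)=\scf_{U,\lam}\theta(1)$ equals $\ell_{0,S}\otimes\ell^S$.

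Suppose $\ell_{0,S}(\alpha)=0$. For every $\beta\in\Theta^S$, the coefficient $\scf_{U,\lam}(\alpha\otimes\beta)$ then vanishes on $\wt G^S$. If $\ell$ is continuous, Lemma \ref{lem:localglobal} gives $\ell(\alpha\otimes\beta)=0$, so $\ell_S(\alpha)=0$. Hence $\ker\ell_{0,S}\subset\ker\ell_S$, and $\ell$ is a multiple of $\ell_0$.
\end{proof}

\subsection{Arbitrary residual characteristic}

\begin{proof}[Proof of Theorem \ref{thm:semi}, local case]
The given local field is a completion $F_v$ of a number field containing $\mu_n$. By Lemma \ref{lem:twist} it suffices to treat $\Theta_{r,v}$.

For $k>n$ the Whittaker coefficients of $\Theta_k$ vanish. Lemma \ref{lem:localglobal} with $S=\{v\}$ then gives $\kappa_k=0$ over $F_v$, and Proposition \ref{prop:product} gives (1). Part (2) follows from the global case and \eqref{eq:globallocal}. For (3), fix $\alpha\in\Theta_{r,v}$ such that $\ell^v=\ell_0(\alpha\otimes\,\cdot\,)$ is nonzero. The map $\ell_v\mapsto\ell_v\otimes\ell^v$ embeds the local functionals in the one-dimensional space of global ones.
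\end{proof}

\section{Unipotent Orbits and Fourier Coefficients}\label{sec:orbits}

We recall the definition from \cite{Ginzburg,Cai}. Let $\sco$ be the orbit of the partition $\lam=(p_1\geq\dots\geq p_t)$. Give the basis vectors $e_i$ the weights
\[
(h_1,\dots,h_r)=(p_1-1,p_1-3,\dots,1-p_1,\ \dots,\ p_t-1,p_t-3,\dots,1-p_t).
\]
Let $\fg_l$ be the span of the $E_{ij}$ with $h_i-h_j=l$, and put $U_2(\sco)=1+\bigoplus_{l\geq2}\fg_l$. Listing the weights in decreasing order, as in \cite{Cai}, only conjugates this group by a permutation matrix.

The characters $\psi_{U_2(\sco)}$ are given by $1+X\mapsto\psi(\tr f'X)$, where $f'\in\fg_{-2}(F)$ lies in the open orbit of the group of weight-preserving matrices. One such element is $f=\sum_{i\in\Delta_\lam}E_{i+1,i}$, which forms part of an $\mathfrak{sl}_2$-triple with $\diag(h_i)$. Any $f'$ has a homogeneous Jordan basis over $F$, whose shape is determined by the ranks of the powers of $f'$ on the weight spaces. So all choices of $f'$ are rationally conjugate to $f$, and we may take $\psi_{U_2(\sco)}=\psi_\lam$. The coefficient attached to $\sco$ is then $\scf_{U_2(\sco),\lam}$ globally and $J_{U_2(\sco),\psi_\lam}$ locally.

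It is convenient to enlarge $U_2(\sco)$. Put $w_i=\lfloor h_i/2\rfloor$ and
\[
N=\{1+X:\ X_{ij}=0\text{ unless }w_i>w_j\}.
\]
Then $N\supset U_2(\sco)$, with equality if all the $p_j$ have the same parity. We have $w_{i+1}=w_i-1$ for $i\in\Delta_\lam$, so $\psi_\lam$ is a character of $N$.

We now interpolate between $N$ and $U$. For $0\leq k<r$ let $Q_k=N\cap L_k$, where $L_0=G$. Let $Q_k'$ be the stabilizer of $e_{k+1}$ in $Q_k$, and put
\[
N_k=V_k\rtimes Q_k' .
\]
As $Q_k'$ fixes $e_{k+1}$, it preserves $\psi_\lam$ on $V_k$, so $\psi_\lam$ is a character of $N_k$. Since $w_1$ is the largest weight, $N_0=N$. Also $N_{r-1}=U$. For $k\geq1$, with $R_k'=R_k\cap N$,
\begin{equation}\label{eq:step}
N_{k-1}=V_{k-1}\rtimes(R_k'\rtimes Q_k),\qquad
N_k=V_{k-1}\rtimes(R_k\rtimes Q_k').
\end{equation}
There are two cases.
\begin{enumerate}[(a)]
\item If $k\notin\Delta_\lam$, then $k+1$ begins a block, so $w_{k+1}\geq w_j$ for all $j>k$. Hence $Q_k'=Q_k$ and $N_k=N_{k-1}R_k$.
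\item If $k\in\Delta_\lam$, the characters of $R_k$ that agree with $\psi_\lam$ on $R_k'$ form the affine space
\[
\Xi=e_{k+1}+\operatorname{span}\{e_j:\ j>k,\ w_j\geq w_k\}.
\]
The condition $w_j\geq w_k$ is the same as $w_j>w_{k+1}$. So $\Xi$ is the $Q_k$-orbit of $e_{k+1}$, over any $F$-algebra, and the stabilizer is $Q_k'$.
\end{enumerate}

\section{Unipotent Orbits: Local Results}\label{sec:localorbit}

In this section $F$ is local and $\pi$ is any smooth representation of $\wt G$. The first lemma is the usual Heisenberg group argument.

\begin{Lem}\label{lem:heisenberg}
$J_{U_2(\sco),\psi_\lam}(\pi)\neq0$ if and only if $J_{N,\psi_\lam}(\pi)\neq0$.
\end{Lem}

\begin{proof}
Write $\fg_1=\fl_0\oplus\fl_1$, placing $E_{ij}$ according to the parity of $h_i$. Then $N/U_2(\sco)\cong\fl_0$. The form $\tr(f[Y,X])$ is nondegenerate on $\fg_1$, because $\ad f:\fg_1\to\fg_{-1}$ is bijective. It vanishes on $\fl_0$ and on $\fl_1$, because $\fl_0\fl_0=\fl_1\fl_1=0$. So it pairs $\fl_0$ and $\fl_1$ perfectly.

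For $Y\in\fl_1$, the element $1+Y$ normalizes $N$ and multiplies $\psi_\lam$ by the character $X\mapsto\psi(\tr f[Y,X])$ of $\fl_0$. Hence all extensions of $\psi_\lam$ from $U_2(\sco)$ to $N$ are conjugate. A nonzero smooth $\fl_0$-module has nonzero coinvariants for some character, which proves one implication. The other is clear.
\end{proof}

\begin{Prop}\label{prop:compare}
The space $J_{U,\psi_\lam}(\pi)$ is isomorphic to a quotient of $J_{N,\psi_\lam}(\pi)$. If $J_{U,\psi_\mu}(\pi)=0$ for all $\mu\succ\lam$, the two spaces are isomorphic.
\end{Prop}

\begin{proof}
We compare $N_{k-1}$ with $N_k$ by means of \eqref{eq:step}. Put $\sigma=J_{V_{k-1},\psi_\lam}(\pi)$.

In case (a), $J_{N_k,\psi_\lam}(\pi)$ is a quotient of $J_{N_{k-1},\psi_\lam}(\pi)$. Under the additional hypothesis they are equal, since $R_k$ acts trivially on $\sigma$ by Lemma \ref{lem:trivial}.

In case (b), $J_{R_k',\psi_\lam}(\sigma)$ is the space of compactly supported sections over $\Xi$ of the sheaf of Section \ref{sec:row}. As $Q_k$ is transitive on $\Xi$, this space is the compactly induced module $\ind_{Q_k'}^{Q_k}\sigma_{e_{k+1}}$ \cite[2.23]{BZ76}. Both groups are unimodular, so Frobenius reciprocity \cite[2.29]{BZ76} gives
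\[
J_{N_{k-1},\psi_\lam}(\pi)
\cong J_{Q_k,\psi_\lam}\big(\ind_{Q_k'}^{Q_k}\sigma_{e_{k+1}}\big)
\cong J_{Q_k',\psi_\lam}(\sigma_{e_{k+1}})
=J_{N_k,\psi_\lam}(\pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}, local case]
Let $\Theta$ be exceptional. We combine Theorem \ref{thm:semi} with Proposition \ref{prop:compare}.

If $p_1>n$, then $\lam$ and all $\mu\succ\lam$ have first part larger than $n$. So $J_{N,\psi_\lam}(\Theta)\cong J_{U,\psi_\lam}(\Theta)=0$. If $p_1\leq n$, then $J_{N,\psi_\lam}(\Theta)$ has the nonzero quotient $J_{U,\psi_\lam}(\Theta)$. Lemma \ref{lem:heisenberg} transfers both statements to $U_2(\sco)$. Every partition with $p_1\leq n$ is dominated by $(n^ab)$, and (1) follows.

If $\lam=(n^m)$, then $N=U_2(\sco)$ and every $\mu\succ\lam$ has a part larger than $n$. Thus $J_{U_2(\sco),\psi_\lam}(\Theta)\cong J_{U,\psi_\lam}(\Theta)$, which has dimension one.
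\end{proof}

\section{Unipotent Orbits: Global Results}\label{sec:globalorbit}

Let $F$ be a number field again.

\begin{Prop}\label{prop:unfold}
Let $\phi$ be a smooth function on $G(F)\bs\wt G(\ba)$. If $\scf_{U,\lam}\phi\not\equiv0$, then $\scf_{U_2(\sco),\lam}\phi\not\equiv0$.
\end{Prop}

\begin{proof}
Since $U_2(\sco)\subset N_0$, it suffices to show that $\scf_{N_k,\lam}\phi\not\equiv0$ implies $\scf_{N_{k-1},\lam}\phi\not\equiv0$. In case (a) this is clear from $N_{k-1}\subset N_k$.

In case (b), put $\varphi=\scf_{V_{k-1},\lam}\phi$ and $e=e_{k+1}$. By \eqref{eq:fourier},
\[
\int_{[R_k']}\varphi(xg)\psi_\lam^{-1}(x)\,dx
=\sum_{\xi\in\Xi(F)}\varphi_\xi(g)
=\sum_{\gamma\in Q_k'(F)\bs Q_k(F)}\varphi_e(\gamma g).
\]
Integrate over the compact space $[Q_k]$ against $\psi_\lam^{-1}$ and unfold. Then replace $g$ by $xg$ with $x\in R_k(\ba)$. As $qxq^{-1}$ is the row vector $xq^{-1}$, we obtain the absolutely convergent integral
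\[
\scf_{N_{k-1},\lam}\phi(xg)=\int\limits_{Q_k'(\ba)\bs Q_k(\ba)}
\scf_{N_k,\lam}\phi(qg)\,\psi_\lam^{-1}(q)\,\psi(xq^{-1}e)\,dq .
\]
The map $q\mapsto q^{-1}e$ identifies the domain with the affine space $\Xi(\ba)$ and its Haar measure. So the left side, as a function of $x$, is the Fourier transform of a continuous integrable function whose value at $e$ is $\scf_{N_k,\lam}\phi(g)$. If that value is nonzero, the Fourier transform is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}, global case]
If $p_1>n$, the coefficient attached to $\sco$ vanishes by the local case and \eqref{eq:globallocal}. If $p_1\leq n$, it is nonzero by Theorem \ref{thm:semi}(2) and Proposition \ref{prop:unfold}. Hence $\sco(\Theta_r)=(n^ab)$.
\end{proof}

For $r=mn$, the two parts of Theorem \ref{thm:orbit} contain the conditions defining a Whittaker--Speh--Shalika representation of type $(n,m)$. So we also recover \cite[Theorem 1.3]{Cai}.

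\end{document}
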